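\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Plurisubharmonic functions on homogeneous manifolds]{Bounded plurisubharmonic functions and invariant foliations on homogeneous complex manifolds}
\author{Claude}
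\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex manifold on which a connected real Lie group acts transitively by biholomorphisms. We prove that there is an equivariant holomorphic submersion of $X$ onto a homogeneous bounded domain through which every plurisubharmonic function bounded from above factors. Hence the pluricomplex Green function of $X$ is given by the Carath\'eodory pseudodistance, and the Liouville properties for holomorphic and for plurisubharmonic functions are equivalent. Nothing is assumed on the group, on the isotropy or on the pseudoconvexity of $X$. We also show that, if $X$ is simply connected, every invariant closed semipositive $(1,1)$-form on $X$ is pulled back from a homogeneous K\"ahler manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex manifold $X$ is \emph{homogeneous} if a connected real Lie group $G$ acts transitively on it by biholomorphisms. The Kobayashi hyperbolic ones are known. Extending the work of E.~B.~Vinberg, S.~G.~Gindikin and I.~I.~Piatetski-Shapiro \cite{VGP}, K.~Nakajima \cite{Nak} proved that they are homogeneous Siegel domains, that is, homogeneous bounded domains. F.~Bracci, A.~Iannuzzi and B.~McKay \cite{BIM} showed that an invariant holomorphic foliation on such a manifold is defined by an equivariant holomorphic submersion. Already the base of that submersion may fail to be hyperbolic.

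General homogeneous complex manifolds are far from being classified. They include all Lie groups with a left invariant complex structure, all flag domains, and the tubes over the open orbits of all real prehomogeneous vector spaces. Typically they are not pseudoconvex and carry no invariant metric. The problem of fibering such a manifold over a hyperbolic one, so that the base accounts for all of its hyperbolicity, goes back to S.~Kobayashi \cite{Ko1}. For the Kobayashi pseudodistance it was studied by B.~Gilligan \cite{Gil}, who obtained a homogeneous bounded domain under extra hypotheses including compactness of the fiber, and by J.~Winkelmann \cite{Win}.

We solve this problem, for every $G$, when hyperbolicity is measured by bounded plurisubharmonic functions. A point counts as a bounded domain.

\begin{theorem}\label{main}
Let a connected Lie group $G$ act transitively by biholomorphisms on a complex manifold $X$. Then there are a homogeneous bounded domain $D$ and a $G$-equivariant holomorphic submersion $\pi\colon X\to D$, with connected fibers, such that every plurisubharmonic function on $X$ which is bounded from above is the pull-back of a plurisubharmonic function on $D$.
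\end{theorem}

The fibers of $\pi$ are necessarily the common level sets of the bounded holomorphic functions. That these level sets are the fibers of a map onto a bounded domain follows easily from Nakajima's theorem. The content of Theorem \ref{main} is an existence statement: two points separated by a bounded plurisubharmonic function are separated by a bounded holomorphic one. If $X$ has a bounded \emph{strictly} plurisubharmonic function, this follows from \cite{Nak} and N.~Sibony's hyperbolicity criterion \cite{Sib}. The statement fails for group actions whose orbits are real hypersurfaces (Example \ref{cubic}). It also cannot be proved by joining the points of a fiber by entire curves (Example \ref{saddle}).

Let $c_X$ be the Carath\'eodory pseudodistance of $X$ and $g_X$ its pluricomplex Green function.

\begin{corollary}\label{green}
Let $X$ be a homogeneous complex manifold.
\begin{itemize}
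\item[(i)] One has $g_X=\log\tanh c_X$. The Sibony and Azukawa pseudometrics of $X$ coincide with the Carath\'eodory pseudometric.
\item[(ii)] If all bounded holomorphic functions on $X$ are constant, then so are all plurisubharmonic functions bounded from above.
\item[(iii)] One has $c_X(x,x')=0$ if and only if, for every neighborhood $W$ of $x'$ and every $\varepsilon>0$, there is a closed holomorphic disc in $X$ centered at $x$ which maps the unit circle, except for a set of measure less than $\varepsilon$, into $W$.
\end{itemize}
\end{corollary}

We do not prove that the Kobayashi pseudodistance also equals $c_X$. As far as we know, this remains open for general $G$.

The Levi forms of the bounded plurisubharmonic functions have a common kernel, which is an invariant foliation with complex leaves. The difficulty is that such a foliation need not be holomorphic. The obstruction is the \emph{twist}, familiar from Monge--Amp\`ere foliations \cite{BeKa,BeBu,DuKa}: the transverse complex structure moves along each leaf by a holomorphic map into a Siegel upper half space. Our main step, Theorem \ref{twist}, shows that in the homogeneous setting there is no obstruction of higher order. The directions in which the twist vanishes form a holomorphic foliation.

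The same result extends the structure theorem of J.~Dorfmeister and K.~Nakajima \cite{DoNa} for homogeneous K\"ahler manifolds to degenerate forms.

\begin{theorem}\label{semi}
Let a connected Lie group $G$ act transitively by biholomorphisms on a simply connected complex manifold $X$, preserving a closed semipositive $(1,1)$-form $\omega$. Then there is a $G$-equivariant holomorphic submersion of $X$ onto a simply connected manifold $P$ such that $\omega$ is the pull-back of a limit of $G$-invariant K\"ahler forms on $P$. In particular, $P$ is biholomorphic to the product of a homogeneous bounded domain, a complex vector space and a flag manifold.
\end{theorem}

The kernel of the Ricci form of an invariant volume was considered by J.~Hano and S.~Kobayashi \cite{HaKo}. The fibers in Theorem \ref{semi} may be smaller than the leaves of $\ker\omega$ (Example \ref{jacobi}).

Section \ref{prelim} fixes notation. In Section \ref{bounded} a rescaling argument produces a transverse symplectic form invariant under the stabilizer of a leaf. Section \ref{poisson} contains a lemma on Lie algebras of polynomials, which we use in Section \ref{kernel} to study the twist. Theorem \ref{main} and its corollary are proved in Section \ref{submersion}, and Theorem \ref{semi} in Section \ref{forms}.

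\section{Preliminaries}\label{prelim}

We may assume that $G$ is simply connected. Fix $o\in X$, write $X=G/H$, and let $J$ be the complex structure. We regard the elements of the Lie algebra $\g$ as vector fields on any manifold on which $G$ acts. Let $\q\subset\g_\C$ be the kernel of the complex linear extension of the map $\g\to T_oX$, $\xi\mapsto\xi_o$. It is a subalgebra, and
\[
\q+\bar\q=\g_\C,\qquad \q\cap\g=\h .
\]
We use the following standard facts. An equivariant map between homogeneous complex manifolds is holomorphic if and only if the algebra $\q$ of the source is contained in that of the target. A subalgebra $\q_1\supset\q$ defines a left invariant complex structure on the local quotients of $G$ by the connected subgroup with Lie algebra $\q_1\cap\g$. Finally, if $\kk\supset\h$ is a subspace of $\g$ whose image in $T_oX$ is complex, then
\begin{equation}\label{split}
\kk_\C=(\q\cap\kk_\C)+(\bar\q\cap\kk_\C)=\kk+(\q\cap\kk_\C),\qquad (\q+\kk_\C)\cap\g=\kk .
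\end{equation}

Denote by $\PP$ the cone of smooth bounded plurisubharmonic functions on $X$. It is invariant under $G$.

\begin{lemma}\label{smooth}
Let $\pi\colon X\to D$ be a surjective holomorphic submersion with connected fibers. If all functions in $\PP$ are constant on the fibers, then every plurisubharmonic function $u$ bounded from above is the pull-back of a plurisubharmonic function on $D$.
\end{lemma}

\begin{proof}
The function $e^u$ is bounded and plurisubharmonic. Convolve it with a smooth nonnegative approximate identity on $G$. Since the action is transitive, this gives functions in $\PP$ converging to $e^u$ in $L^1_{\rm loc}$. Thus, in coordinates adapted to $\pi$, the distribution $e^u$ does not depend on the fiber variables. The same holds pointwise, because a plurisubharmonic function is the limit of its means over small polydiscs. So $u$ descends to $D$, and local holomorphic sections of $\pi$ show that the resulting function is plurisubharmonic.
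\end{proof}

\begin{lemma}\label{liouville}
Let $f_k$ be holomorphic maps into $X$, defined on balls which exhaust $\C^n$, and let $u\in\PP$. Then a subsequence of $u\circ f_k$ converges in $L^1_{\rm loc}(\C^n)$ to a constant.
\end{lemma}

\begin{proof}
A uniformly bounded sequence of plurisubharmonic functions has a subsequence converging in $L^1_{\rm loc}$ to a plurisubharmonic function \cite{Hor}. The limit is bounded on $\C^n$, hence constant.
\end{proof}

For $x\in X$ put
\[
\KK_x=\bigcap_{u\in\PP}\ker\,(dd^cu)_x,\qquad \kk=\{\xi\in\g:\xi_o\in\KK_o\}.
\]
Then $\KK$ is a $G$-invariant complex subbundle of $TX$.

\section{The isotropy is bounded}\label{bounded}

Consider
\[
S=\{g\in G: u(g\cdot o)=u(o)\ \text{for all } u\in\PP\}.
\]
Since $\PP$ is invariant, $S$ is a closed subgroup containing $H$. For the same reason its Lie algebra is
\[
\s=\{\xi\in\g: du(\xi_o)=0\ \text{for all } u\in\PP\}.
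\]
The identity $dd^ce^u=e^u(dd^cu+du\wedge d^cu)$ gives $\kk\subset\s$.

Let $Y=G/S^0$, a real analytic manifold with base point $y_0$. Each $u\in\PP$ induces a smooth function on $Y$, which we also call $u$. The differentials of these functions span $T^*_{y_0}Y$. We may therefore choose $u_1,\dots,u_l\in\PP$ such that $U=(u_1,\dots,u_l)$ is a chart of $Y$ centered at $y_0$.

Identify a neighborhood of $o$ in $X$ with a ball centered at $0\in\C^n$. On this ball the projection $G/H^0\to Y$ gives a real analytic submersion $p$. It intertwines the vector fields of $\g$, and $u(g\cdot z)=u(g\cdot p(z))$ for $g\in G$ and $u\in\PP$.

\begin{proposition}\label{compact}
The image of $S^0$ in $GL(T_{y_0}Y)$ is relatively compact.
\end{proposition}

\begin{proof}
\emph{Step 1. For $\xi\in\s$, the linear part $\Lambda$ of $\xi$ at $y_0$ has purely imaginary eigenvalues.}

Suppose not. After changing the sign of $\xi$ if necessary, $\|e^{t\Lambda}\|$ is comparable for $t\ge0$ to $N(t)=(1+t)^ae^{\lambda t}$, where $a\geq0$ and $\lambda>0$. Note that
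\[
\int_0^tN(t-\sigma)N(\sigma)^2\,d\sigma\le N(t)^2\int_0^\infty(1+\sigma)^ae^{-\lambda\sigma}\,d\sigma .
\]
In the chart $U$ we have $\xi(y)=\Lambda y+O(|y|^2)$. Variation of constants and a continuity argument in $t$ then give $\varepsilon,C>0$ such that
\[
|\exp(t\xi)\cdot y-e^{t\Lambda}y|\le CN(t)^2|y|^2\qquad\text{whenever } N(t)|y|\le\varepsilon .
\]
The holomorphic maps $f_t(z)=\exp(t\xi)\cdot(z/N(t))$ into $X$ are defined on balls exhausting $\C^n$. On a fixed neighborhood of $0$, uniformly in $t$,
\[
U\circ f_t(z)=A_tz+O(|z|^2),\qquad A_t=N(t)^{-1}e^{t\Lambda}\circ dp_0 .
\]
Since $dp_0$ is surjective, the real linear maps $A_t$ converge to some $A\neq0$ along a sequence $t\to\infty$. By Lemma \ref{liouville} we may also assume that $U\circ f_t$ converges in $L^1_{\rm loc}$ to a constant $c$. Then $c=Az+O(|z|^2)$ near $0$, which is absurd.

\smallskip
\emph{Step 2. An equivariant one-form on $Y$.}

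Let $\g'$ and $\s'$ be the images of $\g$ and $\s$ in the analytic vector fields on $Y$. Filter $\s'$ by the order of vanishing at $y_0$. On the graded pieces, an element of $\s$ acts as its linear part acts on homogeneous polynomial vector fields. By Step 1 its eigenvalues on $\s'$ are purely imaginary, so its trace is zero. Hence $S^0$ fixes a generator $w$ of the top exterior power of $\s'$.

Define a one-form on $Y$ with values in the exterior algebra of $\g'$ by
\[
\Theta_y(\eta_y)=\eta\wedge\Ad(g)w,\qquad y=g\cdot y_0,\quad \eta\in\g' .
\]
It is well defined and injective on every tangent space, since $\eta_y=0$ exactly when $\eta\in\Ad(g)\s'$. It is analytic, and $g^*\Theta=\Ad(g)\Theta$ for $g\in G$.

\smallskip
\emph{Step 3. Conclusion.}

Suppose that $g_k\in S^0$ have differentials at $y_0$ whose norms tend to infinity. The forms
\[
\theta_k=(g_k\circ p)^*\Theta=\Ad(g_k)\,p^*\Theta
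\]
lie in a fixed finite dimensional space $\mathcal E$ of analytic vector valued one-forms, and $|\theta_k(0)|\to\infty$. Choose a basis $(e_j)$ of $\mathcal E$ adapted to the order of vanishing at $0$, so that the lowest order homogeneous parts $e_j^0$ are linearly independent. If $\delta_r(z)=rz$, then
\[
\delta_r^*e_j=r^{d_j}\bigl(e_j^0+O(r)\bigr),\qquad d_j\ge1,
\]
locally uniformly on $\C^n$. Write $\theta_k=\sum_j a_{kj}e_j$ and define $r_k$ by $\max_j|a_{kj}|r_k^{d_j}=1$. Then $r_k\to0$, and a subsequence of $\delta_{r_k}^*\theta_k$ converges locally uniformly to a nonzero polynomial form $\theta$.

The maps $\varphi_k=g_k\circ p\circ\delta_{r_k}$ satisfy $\varphi_k(0)=y_0$ and $\varphi_k^*\Theta\to\theta$. As $\Theta$ is injective, they are uniformly Lipschitz on a fixed small ball around $0$, and they map it into a compact subset of the domain of the chart $U$. A subsequence converges uniformly there to a map $\varphi$. The differentials converge too, being determined by $\varphi_k$ and $\varphi_k^*\Theta$. Hence $\varphi^*\Theta=\theta$, and $\varphi$ is not constant.

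On the other hand $U\circ\varphi_k(z)=U(g_k\cdot(r_kz))$. Lemma \ref{liouville} shows that $U\circ\varphi$ is constant, a contradiction.
\end{proof}

The rescaling in Step 3 is modelled on the polynomial divergence argument in the theory of unipotent flows.

\begin{corollary}\label{form}
Near $o$ there is a smooth closed semipositive $(1,1)$-form $\omega$ whose kernel is $\KK$ and which is invariant under the vector fields of $\kk$. In particular $\KK$ is a foliation with complex leaves, and $\kk$ is a subalgebra.
\end{corollary}

\begin{proof}
Taking a finite sum, choose $u\in\PP$ with $\ker(dd^cu)_o=\KK_o$. By Proposition \ref{compact}, $Y$ has a $G$-invariant Riemannian metric. The closure $C$ of the image of $S^0$ in the isometry group of $Y$ is a compact Lie group. Near $o$ put
\[
v(z)=\int_Cu(c\cdot p(z))\,dc,\qquad \omega=dd^cv .
\]
Each function under the integral is a $C^\infty$ limit of translates of $u$. So it is plurisubharmonic, and the kernel of its Levi form contains $\KK$. For $c$ near the identity this kernel is exactly $\KK_o$ at $o$. Thus $\omega$ is semipositive with kernel $\KK$ at $o$, and therefore near $o$. Finally, $v$ is annihilated by the vector fields of $\s\supset\kk$, and these preserve $J$.
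\end{proof}

\section{Poisson commuting polynomials}\label{poisson}

Let $(V,\omega)$ be a real symplectic vector space. A complex Lagrangian subspace $L\subset V_\C$ is \emph{definite} if the Hermitian form $i\omega(v,\bar v)$ is definite on $L$. In that case $V_\C=V\oplus L$ as real vector spaces. Polynomials on $V$ are extended holomorphically to $V_\C$, and $X_F$ denotes the Hamiltonian vector field of $F$.

\begin{lemma}\label{poly}
Let $\p=\bigoplus\p_j$ be a finite dimensional Lie algebra of real polynomials on $V$ under the Poisson bracket, graded by degree and containing all affine functions. Let $F\in\p_\C$ be homogeneous of degree at least $3$. If $\{F,\bar F\}=0$ and $F$ vanishes on a definite Lagrangian subspace, then $F=0$.
\end{lemma}

\begin{proof}
We first prove that $F$ has the following property.
\begin{itemize}
\item[(N)] The differentials of $X_{\operatorname{Re}F}$ and $X_{\operatorname{Im}F}$ at all points of $V$ generate a nilpotent associative algebra of endomorphisms of $V$.
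\end{itemize}

Multiplication by $j-2$ on $\p_j$ is a semisimple derivation $\delta$ of $\p$. By \cite{Mos} there is a $\delta$-invariant Levi decomposition $\p=\mathfrak l\oplus\mathfrak r$, with $\mathfrak r$ the radical. The constants are central, so complete reducibility shows that $\{\mathfrak l,\p\}$ contains no nonzero constant. A linear function in $\mathfrak l$ therefore commutes with all linear functions and is zero. Also $\mathfrak l\cap\p_0=0$. Thus $\delta$ has no negative eigenvalue on $\mathfrak l$. A derivation of a semisimple Lie algebra is traceless, so $\delta$ vanishes on $\mathfrak l$.

It follows that $\p_j\subset\delta(\mathfrak r)$ for $j\ne2$. Every derivation maps the radical into the nilradical $\mathfrak n$, so $\operatorname{Re}F$ and $\operatorname{Im}F$ lie in $\mathfrak n$. The quadratic terms of their Taylor expansions at a point of $V$ are obtained by repeated differentiation, that is, by brackets with linear functions. Hence they lie in $\mathfrak n\cap\p_2$. This Lie algebra acts on $\p_1=V^*$ by nilpotent endomorphisms, and Engel's theorem gives (N).

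\smallskip
\noindent
{\it Claim.} Let $F$ be a complex polynomial on $V$, not necessarily homogeneous, satisfying (N) and $\{F,\bar F\}=0$. If $F$ vanishes on a translate of a definite Lagrangian subspace $L$, then $F=0$.

\smallskip
\noindent
{\it Proof of claim.} We use induction on $\dim V$, the case $V=0$ being trivial. The translate of $L$ contains a real point, which we take as the origin. Since $dF_0$ vanishes on $L$, the vector $X_F(0)$ belongs to $L$. The equation $\{F,\bar F\}(0)=0$ and definiteness give $X_F(0)=0$.

By (N) there is a nonzero $e\in V$ in the kernel of the Hessian of $F$ at every point. Then $\partial_eF$ is constant. It vanishes at the origin, so $\partial_eF=0$.

Fix $a\in V$. The restriction of $F(a+\cdot\,)$ to $e^\perp$ descends to a polynomial $F_a$ on the symplectic space $V'=e^\perp/\R e$. The Hamiltonian fields of $\operatorname{Re}F$ and $\operatorname{Im}F$ are tangent to $a+e^\perp$ and project to those of $\operatorname{Re}F_a$ and $\operatorname{Im}F_a$. So $F_a$ satisfies (N) and $\{F_a,\bar F_a\}=0$.

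Since $e\notin L$, the functional $\omega(e,\cdot\,)$ is nonzero on $L$. Hence $L$ meets $a+e^\perp_\C$ in a translate of $L\cap e^\perp_\C$. The latter space projects isomorphically onto a definite Lagrangian subspace of $V'_\C$. By induction $F_a=0$, so $F(a)=0$. This proves the claim and the lemma.
\end{proof}

\section{The kernel of the twist is holomorphic}\label{kernel}

In this section $\KK$ is any $G$-invariant foliation on $X$ with complex leaves. Let $\kk=\{\xi\in\g:\xi_o\in\KK_o\}$, and let $K\subset G$ be the corresponding connected subgroup, which need not be closed. We assume:
\begin{itemize}
\item[($*$)] near $o$, the foliation $\KK$ is the kernel of a smooth closed semipositive $(1,1)$-form $\omega$ which is invariant under $\kk$.
\end{itemize}

Let $M$ be the local leaf space at $o$, with base point $m$. It is a real analytic manifold on which $\g$ acts, and $\omega$ descends to a smooth $\kk$-invariant symplectic form on it. Put
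\[
V=T_mM=\g/\kk,\qquad L_0=(\q+\kk_\C)/\kk_\C\subset V_\C .
\]
The space $L_0$ consists of the vectors of type $(0,1)$ for the complex structure of $T_oX/\KK_o$. Thus it is a definite Lagrangian subspace for $\omega_m$. The Lagrangian subspaces which are definite of the same sign form a Siegel upper half space $\mathfrak S$, biholomorphic to a bounded domain. Since $K$ preserves $\omega_m$, we obtain the \emph{twist map}
\[
\tau\colon K\cdot o\to\mathfrak S,\qquad \tau(k\cdot o)=\Ad(k)L_0 .
\]
It is holomorphic, because $\q\cap\kk_\C$ preserves $L_0$. The kernel of $d\tau_o$ is the image in $T_oX$ of the subalgebra
\[
\kk_1=\{\xi\in\kk:[\xi,\q]\subset\q+\kk_\C\}.
\]
In particular \eqref{split} applies to both $\kk$ and $\kk_1$. Let $K_1$ be the connected subgroup with Lie algebra $\kk_1$.

\begin{theorem}\label{twist}
Assume $(*)$. Then $\q_1=\q+(\kk_1)_\C$ is a subalgebra of $\g_\C$ with $\q_1\cap\g=\kk_1$, and the image of $K_1$ in $GL(\g/\kk_1)$ is relatively compact.
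\end{theorem}

\begin{proof}
The equality $\q_1\cap\g=\kk_1$ is part of \eqref{split}. The ideal of $\g$ acting trivially on $M$ lies in $\kk_1$. To prove the other assertions we may therefore replace $\g,\kk,\kk_1,\q$ by their images modulo this ideal. The first two equalities in \eqref{split} persist, and $\g$ now acts faithfully on $M$.

Let $M_\C$ be the complexification of the germ $(M,m)$ and let $L\subset M_\C$ be the local orbit of $\q$ through $m$. It is a germ of complex submanifold with tangent space $L_0$. We shall show that $\kk_1$ is tangent to $L$.

\smallskip
\emph{Step 1. An algebraic group acting on $M$.}

An automorphism $\alpha$ of $\g$ preserving $\kk$ acts on the germs $(M,m)$ and $(M_\C,m)$ by $\exp(\eta)\cdot m\mapsto\exp(\alpha\eta)\cdot m$. For $\alpha=\Ad(k)$, $k\in K$, this is the action of $k$. The induced action on jets of any given order is algebraic. It is faithful when the order is large, because the induced map on the vector fields of $\g$ is $\alpha$.

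Let $B$ be the Zariski closure of $\Ad(K_1)$ in this real algebraic group of automorphisms, and let $\bb$ be its Lie algebra. Then $B$ preserves $L_0$ and all jets of $\omega$ at $m$. In particular it acts on $V$ through a unitary group. The kernel of this action is unipotent. Its Lie algebra $\uu$ consists of the fields in $\bb$ vanishing at $m$ to order at least $2$. We write $\uu_r$ for those vanishing to order at least $r$.

Let $\mathfrak e$ be the stabilizer of $\q$ in $\bb_\C$. It is an algebraic subalgebra and is tangent to $L$. We recall two facts from \cite[\S7]{Bor}: a linear Lie algebra and its algebraic hull have the same derived algebra, and algebraic subalgebras generate an algebraic subalgebra. By \eqref{split} and the first fact,
\[
\mathfrak e+\bar{\mathfrak e}\supset\ad(\kk_1)_\C\supset[\bb_\C,\bb_\C].
\]
So $\mathfrak e+\bar{\mathfrak e}$ is a subalgebra. By the second fact it is algebraic, hence equal to $\bb_\C$. Equivalently,
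\begin{equation}\label{hull}
\bb_\C=\bb+\mathfrak e .
\end{equation}

\smallskip
\emph{Step 2. The action on the jets of $L$.}

Let $j^rL$ be the $r$-jet of $L$ at $m$ and let $B_r$ be its stabilizer in $B$, with Lie algebra $\bb_r$. Thus $B_1=B$. For $r\ge2$, the $r$-jets of submanifolds which extend $j^{r-1}L$ form a complex affine space $\mathcal A_r$. It is modelled on the homogeneous polynomial maps $L_0\to V_\C/L_0$ of degree $r$. The group $B_{r-1}$ acts on $\mathcal A_r$ by complex affine maps.

By \eqref{hull}, the tangent space $\bb\cdot j^rL$ to the orbit of $B$ is complex for every $r$. The space $\bb_{r-1}\cdot j^rL$ is the kernel of the complex linear projection $\bb\cdot j^rL\to\bb\cdot j^{r-1}L$. Hence the orbit
\[
\mathcal O_r=B_{r-1}^0\cdot j^rL
\]
is a complex submanifold of $\mathcal A_r$.

Let $\xi\in\uu_r$, $r\geq 2$. Since $\xi$ preserves the jets of $\omega$, its term of degree $r$ preserves $\omega_m$. This term is thus the Hamiltonian field of a homogeneous real polynomial $F_\xi$ of degree $r+1$ on $V$. The flow of $\xi$ fixes $j^{r-1}L$, and it acts on $\mathcal A_r$ by translations with velocity
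\[
t(\xi)=X_{F_\xi}|_{L_0}\bmod L_0 .
\]
Extend $F_\xi$ and $t(\xi)$ complex linearly in $\xi$. As $L_0$ is Lagrangian,
\begin{equation}\label{vanish}
t(\xi)=0\iff F_\xi|_{L_0}=0,\qquad \xi\in(\uu_r)_\C .
\end{equation}

Since $\bb$ normalizes $\g$, the sum $\g+\bb$ is a finite dimensional Lie algebra of analytic vector fields. The lowest order terms at $m$ of its elements span a finite dimensional graded Lie algebra of polynomial vector fields on $V$. It contains all constant fields, because $\g$ is transitive. Let $\p$ be the space of polynomials whose Hamiltonian fields lie in this algebra. Then $\p$ satisfies the hypotheses of Lemma \ref{poly} and contains every $F_\xi$.

If $\xi\in\uu$ has order exactly $r$, then $F_\xi$ is real and nonzero. Lemma \ref{poly} and \eqref{vanish} give $t(\xi)\ne0$, so $\xi\notin\bb_r$. We conclude that
\begin{equation}\label{order}
\uu\cap\bb_{r-1}=\uu_r,\qquad r\ge2 .
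\end{equation}

\smallskip
\emph{Step 3. The space $T_r=t(\uu_r)$ is complex, and $\mathcal O_r=j^rL+T_r$.}

The real algebraic group $B_{r-1}$ acts on $V$ unitarily, with unipotent kernel. Its Levi decomposition \cite{Mos} and \eqref{order} give
\[
B_{r-1}^0=C\ltimes\exp\uu_r
\]
with $C$ compact. Take a fixed point of $C$ as the origin of $\mathcal A_r$, and choose a $C$-invariant Hermitian product. The real subspace $T_r$ is $C$-invariant, so the squared distance from $T_r$ is constant on $\mathcal O_r$.

This function is a sum $\sum\ell_i^2$, where the $\ell_i$ are real linear equations of $T_r$. They are pluriharmonic, so on the complex manifold $\mathcal O_r$
\[
0=dd^c\sum\ell_i^2=2\sum d\ell_i\wedge d^c\ell_i .
\]
Each $\ell_i$ is therefore constant on $\mathcal O_r$. Hence $\mathcal O_r=j^rL+T_r$, and $T_r$ is complex.

\smallskip
\emph{Step 4. Conclusion.}

Suppose that $\uu\ne0$ and let $r\ge2$ be the largest integer with $\uu_r\ne0$. Then $[\uu_r,\uu_r]\subset\uu_{2r-1}=0$. Take $0\ne\xi\in\uu_r$. By Step 3 there is $\eta\in\uu_r$ with $t(\eta)=i\,t(\xi)$. The polynomial $F=F_\xi+iF_\eta$ is nonzero and vanishes on $L_0$ by \eqref{vanish}. Since $[\xi,\eta]=0$, we have $\{F,\bar F\}=0$. This contradicts Lemma \ref{poly}.

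Thus $\uu=0$ and $B^0$ is compact, which proves the assertion on $K_1$. Moreover every $\mathcal O_r$ is a point, so $\bb_r=\bb$ for all $r$. As $L$ is analytic, $\kk_1$ is tangent to $L$.

The elements of $\g_\C$ tangent to $L$ form a subalgebra, which we now know to contain $\q_1$. Conversely, let $Z\in\g_\C$ be tangent to $L$. Its value at $m$ lies in $L_0$, so by \eqref{split} we can write $Z=Z'+\xi$ with $Z'\in\q$ and $\xi\in\kk$. The field $\xi$ vanishes at $m$ and is tangent to $L$. It therefore preserves $L_0$, that is, $\xi\in\kk_1$. Hence this subalgebra is $\q_1$.
\end{proof}

\section{The equivariant submersion}\label{submersion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\KK$ be the common kernel of the Levi forms of the functions in $\PP$. By Corollary \ref{form} it satisfies $(*)$, so Theorem \ref{twist} applies. The subalgebra $\q_1$ defines a complex structure on the local quotients of $G$ by $K_1$. Since $\kk_1\subset\s$, the functions in $\PP$ induce plurisubharmonic functions on these quotients.

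Let $H_1$ be the normalizer of $\q_1$ in $G$. It is a closed subgroup containing $K_1$. It also contains $H$, because $H$ normalizes $\q$ and $\kk$. We claim that its Lie algebra is $\kk_1$. The argument is the usual one for normalizer fibrations.

Let $\xi\in\g$ normalize $\q_1$, and write $\xi=Z+\bar Z$ with $Z\in\q$. Both $Z$ and $\bar Z=\xi-Z$ normalize $\q_1$, hence so does $\eta=i(\bar Z-Z)$. The left invariant fields on $G$ determined by $\xi$ and $\eta$ thus descend to the local quotients. There they preserve the complex structure and satisfy $\eta=J\xi$. It follows that the map
\[
s+it\mapsto\exp(s\xi)\exp(t\eta)
\]
becomes holomorphic when it is followed by a local quotient map. For $u\in\PP$, the function $u(\exp(s\xi)\exp(t\eta)\cdot o)$ is then bounded and subharmonic on $\C$, so it is constant. Hence the Levi form of $u$ vanishes on $\xi_o$, and $\xi\in\kk$. As $[\xi,\q]\subset\q_1\subset\q+\kk_\C$, we get $\xi\in\kk_1$, as claimed.

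Consequently $K_1=H_1^0$ is closed, $D=G/H_1$ is a homogeneous complex manifold, and the projection $\pi\colon X\to D$ is an equivariant holomorphic submersion. By Theorem \ref{twist}, the covering $\widetilde D=G/K_1$ has a $G$-invariant Hermitian metric.

Let $f\colon\C\to\widetilde D$ be holomorphic. All functions in $\PP$ are constant along $f$, so $f$ is tangent to the foliation induced by $\KK$. After a translation, $f$ takes values in the leaf $K/K_1$. On this leaf the twist map is a holomorphic immersion into $\mathfrak S$, so $f$ is constant by Liouville's theorem.

It follows that $\widetilde D$ is Kobayashi hyperbolic. Otherwise Brody's reparametrization lemma \cite{Bro} would give holomorphic maps from discs of radii tending to infinity, with locally uniformly bounded derivatives, of norm one at the center. After moving the centers to the base point by elements of $G$, a subsequence would converge to a nonconstant entire curve.

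Hyperbolicity is invariant under coverings \cite{Ko2}, so $D$ is hyperbolic. By Nakajima's theorem \cite{Nak}, $D$ is biholomorphic to a homogeneous Siegel domain, and thus to a homogeneous bounded domain. In particular $D$ is simply connected, so $H_1=K_1$ and the fibers of $\pi$ are connected. Since $K_1\subset S$, the functions in $\PP$ are constant on the fibers. Lemma \ref{smooth} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{green}]
Bounded holomorphic functions descend to $D$, since their real and imaginary parts do. Hence $c_X=\pi^*c_D$. If they are all constant then $D$ is a point, which proves (ii).

Recall that $g_X(\cdot\,,x')$ is the supremum of the negative plurisubharmonic functions $u$ such that $u(z)\le\log|z-x'|+O(1)$ in a chart at $x'$. Such a function descends to $D$, and a local section through $x'$ shows that it satisfies the same condition at $\pi(x')$. Conversely, the condition is preserved by pull-back. So $g_X=\pi^*g_D$. A Sieg-el domain is convex, and on every convex domain Lempert's theorem gives $g_D=\log\tanh c_D$ (see \cite{Lem,JaPf}). Thus $g_X=\log\tanh c_X$. The Azukawa pseudometric is the infinitesimal form of $e^{g_X}$, so it equals the Carath\'eodory pseudometric. The Sibony pseudometric lies between the two \cite{JaPf}. This proves (i).

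For (iii), we may assume that $W$ is open. Let $\phi$ be $-1$ on $W$ and $0$ elsewhere, an upper semicontinuous function. By the theorem of E.~Poletsky and J.-P.~Rosay \cite{Pol,Ros}, the function
\[
u(y)=\inf\frac1{2\pi}\int_0^{2\pi}\phi(f(e^{i\theta}))\,d\theta
\]
is plurisubharmonic, the infimum being taken over the closed holomorphic discs with $f(0)=y$. It is bounded and $u(x')=-1$. If $c_X(x,x')=0$, then $\pi(x)=\pi(x')$ and $u(x)=-1$, which gives the required discs. The converse follows from the mean value property of bounded holomorphic functions.
\end{proof}

The following examples are tubes $\R^n+i\Omega$. We use Bochner's theorem: a bounded holomorphic function on a connected tube extends to a bounded holomorphic function on its convex hull.

\begin{example}\label{saddle}
Let
\[
\Omega=\{y\in\R^3:y_1>0,\ y_3+y_1y_2>0\}.
\]
The maps $y\mapsto(ay_1,by_2,aby_3)$, with $a,b>0$, and $y\mapsto(y_1,y_2+c,y_3-cy_1)$ generate a transitive group. So the tube $X$ over $\Omega$ is homogeneous. The convex hull of $\Omega$ is $\{y_1>0\}$, and therefore $\pi$ is the map $z\mapsto z_1$ onto the upper half plane.

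Each fiber is the product of $\C$ and a half plane. Thus it carries nonconstant bounded holomorphic functions, and its points cannot in general be joined by chains of entire curves. For the Kobayashi pseudodistance of homogeneous manifolds, compare \cite{Win}.
\end{example}

\begin{example}\label{cubic}
If an affinely homogeneous domain of $\R^n$ lies in no half space, then every locally convex function on it which is bounded from above is constant. This follows by applying Corollary \ref{green}(ii) to the tube. Transitivity cannot be weakened here. In the space of real polynomials of degree at most $3$, let $\Omega$ be the domain consisting of
\[
f(x)=y+a(x-x_0)^2+b(x-x_0)^3,\qquad y,a>0,\quad b,x_0\in\R .
\]
The group of the maps $f(x)\mapsto cf(\alpha x+\beta)$, with $c,\alpha>0$, acts on $\Omega$. Its orbits are the hypersurfaces on which $b\,y^{1/2}a^{-3/2}$ is constant.

The local minimum value $y$ is locally an infimum of linear functions of $f$, hence locally concave. So $e^{-y}$ is a nonconstant bounded plurisubharmonic function on the tube over $\Omega$. However, a linear functional bounded from below on $\Omega$ annihilates every $(x-x_0)^3$, and these span the space. Thus the convex hull of $\Omega$ is $\R^4$, and all bounded holomorphic functions on the tube are constant.
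\end{example}

\section{Invariant semipositive forms}\label{forms}

\begin{proof}[Proof of Theorem \ref{semi}]
We take $G$ simply connected. The isotropy group $H$ is connected, since $X$ is simply connected. The foliation $\KK=\ker\omega$ satisfies $(*)$, and we use the notation of Section \ref{kernel}.

Pull $\omega$ back to $G$. Its contraction with a right invariant vector field is closed, hence exact. Primitives of these one-forms define a moment map $G\to\g^*$, and the kernel of its differential is the left invariant distribution determined by $\kk$. So $K$ is a connected component of a level set, and it is closed. The group $K_1$ is the identity component of the stabilizer of $L_0$ in $K$, so it is closed too.

By Theorem \ref{twist}, $P=G/K_1$ is a simply connected complex manifold with an invariant Hermitian metric. The projection $X\to P$ is a holomorphic submersion, and $\omega$ descends to $P$. Let $\rho$ be the curvature form of $\det TP$ with the induced metric. It is a closed invariant $(1,1)$-form. We show that it is negative definite on the leaf $\Sigma=K/K_1$ of $\ker\omega$.

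Let $\mathcal N$ be the normal bundle of $\Sigma$, so that
\[
\det TP|_\Sigma=\det T\Sigma\otimes\det\mathcal N .
\]
All $K$-invariant Hermitian metrics on this line bundle are proportional. We may therefore compute $\rho|_\Sigma$ from any $K$-invariant metrics on the two factors.

The twist map $\tau\colon\Sigma\to\mathfrak S$ is an equivariant holomorphic immersion. The bisectional curvature of $\mathfrak S$ is nonpositive and decreases on complex submanifolds. So the induced metric on $\det T\Sigma$ has nonpositive curvature.

Evaluation of the vector fields of $\g$ gives a holomorphic surjection from the trivial bundle with fiber $V_\C$ onto $\mathcal N$, whose kernel at $x$ is $\tau(x)$. Thus $\mathcal N=\tau^*\mathcal Q$, where $\mathcal Q$ is the tautological quotient bundle on $\mathfrak S$. Since $T\mathfrak S$ is the symmetric square of $\mathcal Q$, the bundle $\det T\mathfrak S$ is a positive power of $\det\mathcal Q$. The Ricci curvature of $\mathfrak S$ is negative, so $\det\mathcal N$ has negative curvature.

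Hence $\rho$ is negative definite on $\ker\omega$. For small $\varepsilon>0$, the closed invariant form $\omega-\varepsilon\rho$ is positive at the base point and therefore K\"ahler on $P$. The last assertion is the simply connected case of the theorem of Dorfmeister and Nakajima \cite{DoNa}.
\end{proof}

\begin{example}\label{jacobi}
On $X=\{(\sigma,z)\in\C^2:\operatorname{Im}\sigma>0\}$ write $z=a+b\sigma$ with $a,b$ real. The group $SL(2,\R)\ltimes\R^2$ acts transitively by
\[
(\sigma,z)\mapsto\Bigl(\frac{\alpha\sigma+\beta}{\gamma\sigma+\delta},\ \frac{z+\lambda\sigma+\mu}{\gamma\sigma+\delta}\Bigr)
\]
and preserves the semipositive $(1,1)$-form $\omega=da\wedge db$. The leaves of $\ker\omega$ are the complex curves on which $a$ and $b$ are constant. The leaf space $\R^2$ has no invariant complex structure, so this foliation is not holomorphic. The twist map identifies each leaf with the upper half plane, and $P=X$.
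\end{example}

\end{document}
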